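\documentclass[10pt]{amsproc}
\usepackage{amssymb,mathrsfs,a4wide,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\X}{\mathcal{X}}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shD}{\mathcal{D}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shG}{\mathcal{G}}
\newcommand{\shK}{\mathcal{K}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shS}{\mathcal{S}}
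\newcommand{\SC}{\mathscr{C}}
\renewcommand{\P}{\mathscr{P}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\lm}{\mathrm{lim}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\ptau}{{}^{\mathfrak p}\tau}
\newcommand{\bw}{{\textstyle\bigwedge}}

\begin{document}

\title[Mirror $P=W$ on a toric Calabi-Yau degeneration]
{Mirror $P=W$ on a toric\\ Calabi-Yau degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the limit mixed Hodge structures of a toric degeneration with a boundary divisor and potentials, up to extensions, in terms of affine Hodge groups with boundary conditions. The monodromy polytopes are assumed to be standard simplices. The discrete Legendre transform interchanges the conditions coming from the divisor with those coming from the potentials. As an application, we prove for homogeneous Gross-Siebert mirror pairs of any dimension the mirror $P=W$ conjecture of Harder, Katzarkov and Przyjalkowski, the Hodge number duality of Katzarkov, Kontsevich and Pantev, and the component formula of Przyjalkowski and Shramov.
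\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Mirror symmetry reflects the Hodge diamond of a compact Calabi-Yau manifold. Gross and Siebert explained this in \cite{GS1}, \cite{GS2} by degenerating the manifold to a union of toric varieties. The degeneration is encoded in an integral affine manifold $B$ with singularities. If the monodromy polytopes of $B$ are standard simplices, the Hodge numbers are the ranks of affine Hodge groups of $B$, and a discrete Legendre transform reflects these. Ruddat \cite{Ru} determined the additional log twisted sectors for more general polytopes of hypersurface type and matched them with orbifold twisted sectors in dimensions two and four.

Mirror symmetry is expected to reach far beyond compact Calabi-Yau manifolds, and the Legendre transform of \cite{GS3} allows $B$ to have a boundary and unbounded cells. In this generality the reflection of the diamond is replaced by two conjectures. The mirror of a Fano $n$-fold $X$ is an open variety $Y$ with a function $w$. Katzarkov, Kontsevich and Pantev \cite{KKP} conjecture that the Hodge numbers of $X$ are the reflected Hodge numbers of the cohomology of $Y$ relative to a fibre of $w$. Forgetting $w$ corresponds to removing an anticanonical divisor from $X$. The cohomology of the resulting open varieties carries a weight filtration $W$ and a perverse Leray filtration $P$. The \emph{mirror $P=W$ conjecture} of Harder, Katzarkov and Przyjalkowski \cite{HKP} says that mirror symmetry interchanges the two.

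The first conjecture has been proved for del Pezzo surfaces \cite{LP}, Fano threefolds \cite{CP} and, by Harder and Lee \cite{HL}, for toric complete intersections. A version for toric hypersurfaces of general type is due to Gross, Katzarkov and Ruddat \cite{GKR}. These proofs rely on a classification or on an ambient toric variety. Low-dimensional cases of the second conjecture are treated in \cite{HKP}, and Lee \cite{Lee} has reduced it, for models with several potentials, to the existence of a compatible system of mirror isomorphisms.

We prove both conjectures for toric degenerations, with no ambient space and no bound on the dimension. The terms are explained in Section~\ref{results}.

\begin{theorem}\label{intro}
Let $(X,D)$ be the general fibre of a projective standard degeneration of $n$-dimensional pairs, and let $U=X\setminus D$. Let $Y$ be the general fibre of a positively homogeneous mirror degeneration.
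\begin{enumerate}
\item[a)] If $U$ is affine, then for all $p,q,a,b$
\[
\dim \Gr_F^p\Gr^W_{p+q+a}\Gr^P_{p+q+b}H^{p+q}(U)
=\dim \Gr_F^{n-p}\Gr^W_{n-p+q+b}\Gr^P_{n-p+q+a}H^{n-p+q}(Y).
\]
\item[b)] If the potentials of $Y$ have equal weights and $w$ is a general linear combination of them, then
\[
h^{p,q}(X)=\dim\Gr_F^{n-p}H^{n-p+q}(Y,w^{-1}(c))\qquad\text{for }|c|\gg0.
\]
\item[c)] If $X$ is Fano, $n\ge3$ and $D$ is a smooth anticanonical divisor, then
\[
h^{1,n-1}(X)=\sum_{s\in\CC}\big(\#\{\text{irreducible components of }w^{-1}(s)\}-1\big).
\]
\end{enumerate}
\end{theorem}

Part c) is the formula conjectured by Przyjalkowski and Shramov \cite{PS}. All three parts come from one symmetric statement, Theorem~\ref{duality}, in which each side has both a divisor and potentials. Allowing a pole along a component of the divisor turns out to be mirror dual to dropping a vanishing condition along a fibre of a potential. This statement needs neither homogeneity nor a Fano condition, and it also applies to varieties of general type (Example~\ref{gentype}).

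Our results have two limitations. We keep the standard simplex condition of \cite{GS2}, so both general fibres are smooth and no twisted sectors occur. We also take the two degenerations as given, with the local models used in \cite{GS2} and \cite{Ru}, and prove nothing new about their existence.

The proofs in \cite{GS2}, \cite{Ru}, and in Tsoi's work on the Hodge groups of pairs \cite{Ts}, use coherent sheaves of log differentials. These do not see the perverse filtration, so we work with nearby cycles instead. We show that the nearby cycle complex splits along each torus orbit, as the log differentials do in \cite[\S4.1]{Ru}. It follows that the cohomology of each orbit is pure and is generated from arbitrarily small neighbourhoods of the zero-dimensional strata. There the degeneration is toric, and all maps between strata can be read off. The use of purity is in the spirit of tropical homology \cite{IKMZ}. The description of $P$ by a flag is due to de Cataldo and Migliorini \cite{dCM}, and our particular flag appears in \cite{Lee}.

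Section~1 contains the definitions (1.1), the computation of the limit Hodge groups (1.2) and the mirror theorems (1.3). In Section~2 we split the nearby cycles (2.1) and the affine sheaves (2.2) on a single stratum and compare their cohomology (2.3, 2.4). The strata are combined in Section~3. In Section~4 we identify the perverse filtration (4.1), pass to the general fibre (4.2) and deduce the mirror theorems (4.3).

\section{Definitions and central results}\label{results}

We work over $\CC$, and cohomology has rational coefficients. Exterior powers of lattices are tensored with $\QQ$. A mixed Hodge structure is \emph{Hodge-Tate} if only types $(p,p)$ occur in it.

\subsection{Standard degenerations}
We describe a degeneration by its intersection complex rather than by the dual one used in \cite{Ru}. Thus cells and strata correspond covariantly.

Let $(B,\P,\varphi)$ be an oriented polarized tropical manifold of dimension $n$ as in \cite[\S1.1]{GS3}. The manifold $B$ may have a boundary. We assume that $\P$ is finite and that its cells do not self-intersect. The cells are possibly unbounded lattice polyhedra, each having a vertex. The letters $v$ and $\sigma$ always denote vertices and maximal cells. We write
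\begin{itemize}
\item $\Lambda_\tau$ for the tangent lattice of $\tau\in\P$ and $\check\Sigma_\tau$ for its inner normal fan,
\item $\Lambda^v\cong\ZZ^n$ for the lattice of the fan structure at $v$, which is identified with $\Lambda_\sigma$ whenever $v\in\sigma$,
\item $Q_\tau=\Lambda^v/\Lambda_\tau$ for the normal lattice, which is independent of $v\in\tau$, and $\bar m$ for the class of $m$ in it,
\item $\Sigma_\tau$ for the fan in $Q_\tau\otimes\RR$ formed by the cells containing $\tau$, whose support is convex,
\item $\varphi_\tau$ for a strictly convex integral piecewise linear function on $\Sigma_\tau$ representing $\varphi$, and $\varphi_{\tau,\sigma}$ for its linear part on the cone of $\sigma$.
\end{itemize}

We label the $(n-1)$-cells in $\partial B$ by a set $I$ and the unbounded edges by a set $J$, using every label. Let $I(\tau)$ be the set of labels of the boundary cells containing $\tau$, and $J(\tau)$ the set of labels of the unbounded edges of $\tau$.

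\begin{definition}\label{standard}
We call $(B,\P,\varphi)$ \emph{standard} if the following holds for each $\tau\in\P$.
\begin{enumerate}
\item The labelling induces a bijection of $J(\tau)$ with the rays of the recession cone of $\tau$, and one of $I(\tau)$ with the facets of $|\Sigma_\tau|$. We denote the primitive generators of the rays by $\xi_j\in\Lambda_\tau$ and the primitive inner normals of the facets by $\nu_i\in Q_\tau^*$.
\item There are lattice simplices $\Delta_1,\dots,\Delta_r$ in $\Lambda_\tau\otimes\RR$ and $\check\Delta_1,\dots,\check\Delta_r$ in $Q_\tau^*\otimes\RR$ of positive dimension, $r\ge0$, with these properties. On the cone of $\check\Sigma_\tau$ given by $v\in\tau$, the function $\min\langle\cdot,\Delta_l\rangle$ is given by a single vertex $m_l(v)$. On the cone of $\Sigma_\tau$ given by $\sigma\supseteq\tau$, the function $\max\langle\check\Delta_l,\cdot\rangle$ is given by a single vertex $n_l(\sigma)$. The monodromy $\Lambda_\sigma\to\Lambda^v\to\Lambda_{\sigma'}\to\Lambda^{v'}\to\Lambda_\sigma$ is
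\[
m\longmapsto m+\sum_l\langle n_l(\sigma')-n_l(\sigma),\bar m\rangle\,(m_l(v')-m_l(v)).
\]
\item The edge vectors at one vertex of each $\Delta_l$, together with the $\xi_j$, are part of a basis of $\Lambda_\tau$. The same holds for the $\check\Delta_l$ and the $\nu_i$ in $Q_\tau^*$.
\end{enumerate}
\end{definition}

For closed $B$ this is simplicity in the sense of \cite{GS1} with standard inner and outer monodromy simplices. The discrete Legendre transform $(\check B,\check\P,\check\varphi)$ of \cite[\S1.1]{GS3} comes with an inclusion reversing bijection $\tau\mapsto\check\tau$. It dualizes the lattices $\Lambda^v,\Lambda_\sigma$ and their identifications, and it interchanges $\Sigma_\tau$ with $\check\Sigma_\tau$. Hence it is again standard, with the roles of $(I,\nu_i,\check\Delta_l)$ and $(J,\xi_j,-\Delta_l)$ interchanged.

Let $X_\tau$ be the toric variety of the polyhedron $\tau$ and $O_\tau=\Spec\CC[\Lambda_\tau]$ its big torus. Let $C$ be a smooth algebraic curve with a regular function $t$ that has a single simple zero $0\in C$.

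\begin{definition}\label{degeneration}
A \emph{standard degeneration} with standard intersection complex $(B,\P,\varphi)$ consists of a flat morphism $\pi:\X\to C$, reduced divisors $\shD_i$ for $i\in I$, and regular functions $u_j$ for $j\in J$, called \emph{potentials}, such that the following holds.
\begin{enumerate}
\item The map $(u,\pi):\X\to\Af^J\times C$ is projective. Over $C\setminus 0$, the map $\pi$ is smooth and the $\shD_i$ are smooth with relative normal crossings.
\item The central fibre $X_0$ is the union of the $X_\tau$, glued torically according to $\P$. The restriction of $u_j$ to $X_\tau$ is a non-zero multiple of $z^{\xi_j}$ if $j\in J(\tau)$, and zero otherwise.
\item For each $\tau$ there are Laurent polynomials $f_1,\dots,f_r$ on $O_\tau$ with Newton polytopes $\Delta_1,\dots,\Delta_r$, giving the following local models. For $x\in O_\tau$, set $L=\{l\mid f_l(x)=0\}$ and
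\[
\Pi_x=\big\{(m,h_0,(h_l))\in Q_\tau\oplus\ZZ\oplus\ZZ^L\ \big|\ m\in|\Sigma_\tau|,\ h_0\ge\varphi_\tau(m),\ h_l\ge\max\langle\check\Delta_l,m\rangle\big\}.
\]
Then $(\X,x)$ is \'etale locally isomorphic to $\Spec\CC[\Pi_x]\times\Af^{\dim\tau-|L|}$ at the origin. Here $t$ becomes $z^{(0,1,0)}$, the component $X_\sigma$ becomes the toric divisor of the facet $h_0=\varphi_{\tau,\sigma}$, and $\shD_i$ becomes that of the facet $\nu_i=0$ if $i\in I(\tau)$ and is absent otherwise. For $m\in\Lambda_\sigma$, the character $z^m$ of $X_\sigma$ is a unit times the restriction of the monomial with exponent
\begin{equation}\label{lift}
\big(\bar m,\ \varphi_{\tau,\sigma}(\bar m),\ (\langle n_l(\sigma),\bar m\rangle)_{l\in L}\big).
\end{equation}
\item Near each point $x=X_v$, the space $X_0$ is isomorphic to the divisor $t=0$ in $\Spec\CC[\Pi_x]$, compatibly with the torus actions on the strata.
\end{enumerate}
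Two standard degenerations $\X,\check\X$ form a \emph{mirror pair} if their intersection complexes are Legendre dual.
\end{definition}

We set $\shD=\bigcup\shD_i$ and denote the fibres by $X_t$, $D_t$, always for $0<|t|\ll1$. We call $\X$ \emph{projective} if $J=\emptyset$.

\begin{definition}\label{homogeneous}
We call $\X$ \emph{homogeneous} if it has a $\Gm$-action for which each $u_j$ has positive weight and either $\pi$ is invariant, or $C=\Af^1$ and $t$ has positive weight. In the second case we call $\X$ \emph{positively homogeneous}.
\end{definition}

A projective degeneration is homogeneous for the trivial action. All non-zero fibres of a positively homogeneous degeneration are isomorphic.

\begin{remark}
Condition (3) is the analogue for pairs of being a divisorial deformation, see \cite[Def.~2.7]{GS2} and \cite[\S1.3]{Ru}. Degenerations are constructed from tropical manifolds, as formal families, in \cite{GS3}, \cite{CPS}, \cite{GHS}. There the $u_j$ are the theta functions of the unbounded directions. A grading with $\deg t=1$ exists when $\varphi$ is single-valued, and the weight of $u_j$ is then the slope of $\varphi$ along $\xi_j$. For the mirror of a pair $(X,D)$, this is the case of a polarization $\sum a_iD_i$, and the weights are the $a_i$. So positive homogeneity is the natural hypothesis when $X\setminus D$ is affine, and equal weights correspond to the anticanonical polarization of a Fano manifold. We do not use this remark in the proofs.
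\end{remark}

\subsection{Limit Hodge groups and affine Hodge groups}
A \emph{boundary condition} is a pair $(\shA,\shS)$ of non-empty families of subsets of $I$ and of $J$ respectively, each closed under taking subsets.

For $A\subseteq I$, let $K_A$ be the derived direct image on $\X\setminus X_0$ of the constant sheaf on the complement of $\bigcup_{i\in A}\shD_i$. Then $K_A[n+1]$ is a Hodge submodule of $K_I[n+1]$ in the sense of Saito \cite{Sa}. We define $K_\shA$ by
\[
K_\shA[n+1]=\sum_{A\in\shA}K_A[n+1].
\]
It is an iterated extension of the constant sheaves on $\bigcap_{i\in A}\shD_i$, placed in degree $|A|$, one for each $A\in\shA$. Let $\psi$ be the unshifted nearby cycle functor of $t$, and set $\Psi_\shA=\psi K_\shA$.

Given a complex $\shK$ on $X_0$ and a locally closed subset $O$, let $\shK_O$ be the restriction to $O$ extended by zero. We write $H^k(O\,|\,\shK)=H^k(X_0,\shK_O)$.

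\begin{definition}
Let $V_\shS\subseteq X_0$ be the open set of all $x$ with $\{j\mid u_j(x)=1\}\in\shS$. The \emph{limit Hodge groups} are
\[
H^k_\lm(\X;\shA,\shS)=H^k(V_\shS\,|\,\Psi_\shA).
\]
For $w=\sum_jc_ju_j$ with all $c_j\neq0$, we also set $H^k_\lm(\X,w)=H^k(\{w\ne1\}\,|\,\psi\QQ)$. These are mixed Hodge structures. We denote their weight filtration by $M$ and put $h^{p,q}_\lm(\X,w)=\dim\Gr_F^pH^{p+q}_\lm(\X,w)$.
\end{definition}

We turn to the affine side. For cells $\omega\subseteq\tau$, let $\shF^p(\omega,\tau)$ be the space of families
\[
\alpha_v\in\bw^p\Lambda^v\quad(v\in\omega),\qquad\alpha_\sigma\in\bw^p\Lambda_\sigma\quad(\sigma\supseteq\tau)
\]
that match under all identifications $\Lambda^v=\Lambda_\sigma$. These are the invariants of the local monodromy. With $\iota$ denoting contraction, we set
\[
\shF^p_{A,S}(\omega,\tau)=\big\{\alpha\ \big|\ \iota(\nu_i)\alpha=0\text{ for }i\in I(\tau)\setminus A,\quad\xi_j\wedge\alpha=0\text{ for }j\in J(\omega)\setminus S\big\}
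\]
and $\shF^p_{\shA,\shS}=\sum_{A\in\shA,\,S\in\shS}\shF^p_{A,S}$. There are restriction maps when $\omega$ shrinks or $\tau$ grows. We orient the cells and denote the incidence numbers by $[\tau':\tau]$.

\begin{definition}
The \emph{affine Hodge group} $H^{p,q}_\aff(B;\shA,\shS)$ is the $q$th cohomology of the complex
\[
\SC^q(\shF^p_{\shA,\shS})=\bigoplus_{\substack{\omega\subseteq\tau\\ \dim\tau-\dim\omega=q}}\shF^p_{\shA,\shS}(\omega,\tau).
\]
The differential restricts from $(\omega,\tau)$ to $(\omega,\tau')$ with sign $[\tau':\tau]$ and to $(\omega',\tau)$ with sign $(-1)^{\dim\tau}[\omega:\omega']$.
\end{definition}

If $B$ is closed, the pairs $\omega\subseteq\tau$ are the cells of the common refinement of $\P$ and its dual, and we recover the affine Hodge groups of \cite{GS2}, \cite{Ru}. We prove the following result in Section~\ref{combine}.

\begin{theorem}\label{main}
Let $\X$ be a standard degeneration.
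\begin{itemize}
\item[a)] Each $H^k_\lm(\X;\shA,\shS)$ is Hodge-Tate. There are isomorphisms
\[
\Gr^M_{2p}H^{p+q}_\lm(\X;\shA,\shS)\cong H^{p,q}_\aff(B;\shA,\shS)
\]
which commute with the maps induced by enlarging $\shA$ and $\shS$.
\item[b)] Each $H^k_\lm(\X,w)$ is Hodge-Tate, and $\Gr^M_{2p}H^{p+q}_\lm(\X,w)\cong H^{p,q}_\aff(B;\{\emptyset\},\{\emptyset\})$.
\end{itemize}
\end{theorem}

\subsection{Mirror symmetry}
The following results are proved in Section~\ref{proofs}. Together they contain Theorem~\ref{intro}.

\begin{theorem}\label{duality}
For each mirror pair $\X,\check\X$ there are isomorphisms
\[
\Gr^M_{2p}H^{p+q}_\lm(\X;\shA,\shS)\cong\Gr^M_{2(n-p)}H^{n-p+q}_\lm(\check\X;\shS,\shA)
\]
which commute with the maps induced by enlarging $\shA$ and $\shS$.
\end{theorem}

If a smooth variety $Y$ has a proper map $h$ to an affine variety, its \emph{perverse filtration} is
\[
P_lH^k(Y)=\operatorname{im}\big(H^k(\ptau_{\le l}Rh_*\QQ)\to H^k(Y)\big).
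\]
It consists of mixed Hodge substructures. It is independent of $h$ because $h$ is the affinization followed by a finite map. If $Y$ is affine, $\Gr^P_l$ vanishes for $l\ne\dim Y$.

\begin{theorem}\label{PW}
Let $\X,\check\X$ be a mirror pair with $\X$ projective and $\check\X$ positively homogeneous. Set $U=X_t\setminus D_t$ and $Y=\check X_t$. Then $H^k(Y)$ is Hodge-Tate for each $k$, and
\[
\dim\Gr_F^p\Gr^W_{p+q+a}H^{p+q}(U)=\dim\Gr_F^{n-p}\Gr^P_{n-p+q+a}H^{n-p+q}(Y).
\]
If $U$ is affine, the full mirror $P=W$ identity of Theorem~\ref{intro},~a) holds.
\end{theorem}

\begin{theorem}\label{KKP}
\begin{itemize}
\item[a)] For each mirror pair, $h^{p,q}_\lm(\X,w)=h^{n-p,q}_\lm(\check\X,\check w)$.
\item[b)] If $\X$ is homogeneous, the $u_j$ have equal weights and the coefficients of $w$ are general, then $H^k_\lm(\X,w)$ is the limit mixed Hodge structure of $H^k(X_t,w^{-1}(1))$. In particular,
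\[
h^{p,q}_\lm(\X,w)=\dim\Gr_F^pH^{p+q}(X_t,w^{-1}(1)).
\]
\end{itemize}
\end{theorem}

For projective $\X$ we have $w=0$, and the right hand side in b) is $h^{p,q}(X_t)$. For positively homogeneous $\X$, letting $t$ go to zero is the same as fixing the variety and moving the fibre of $w$ to infinity. In the presence of a tame compactification, these relative Hodge numbers are the numbers $f^{p,q}$ of \cite{KKP} up to the order of the indices, see \cite{Ha}, \cite{Sh}.

\begin{corollary}\label{components}
In the situation of Theorem~\ref{PW}, assume that $n\ge3$, that $X_t$ is Fano and that $D_t$ is a smooth anticanonical divisor, so that $Y$ has a single potential $w$. Let $\rho_s$ be the number of irreducible components of $w^{-1}(s)$. Then $h^{1,n-1}(X_t)=\sum_{s\in\CC}(\rho_s-1)$.
\end{corollary}

\begin{example}
Let $U$ be the complement of a smooth cubic in $\PP^2$. Its mirror $Y$ is a rational elliptic surface with an $I_9$ fibre removed, see \cite{CPS}. Each has three-dimensional cohomology, and Theorem~\ref{PW} matches the classes as follows.
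\[
\begin{array}{c|l|l}
(p,q,a)&\hfil U&\hfil Y\\ \hline
(0,0,0)&H^0(U)&\text{the class in $H^2(Y)$ which vanishes on a fibre}\\
(1,1,1)&\text{type $(1,2)$ in }H^2(U)&\text{the image of $H^2(Y)$ in the cohomology of a fibre}\\
(2,0,1)&\text{type $(2,1)$ in }H^2(U)&H^0(Y)
\end{array}
\]
\end{example}

\begin{example}\label{gentype}
In Theorem~\ref{KKP},~b), suppose that $X_t$ is the total space of a rank $e$ vector bundle over a projective manifold $X'$. Suppose that $w$ is given by a transverse section of the dual bundle, with zero locus $Z$. Then $w^{-1}(1)$ is an affine bundle over $X'\setminus Z$, so $H^k(X_t,w^{-1}(1))=H^{k-2e}(Z)(-e)$. For any mirror $\check\X$ we obtain
\[
h^{p,q}(Z)=h_\lm^{n-e-p,\,q+e}(\check\X,\check w),
\]
whatever the Kodaira dimension of $Z$. This is a duality of the type found in \cite{GKR}.
\end{example}

\section{Cohomology on a single stratum}

In this section we fix $\tau\in\P$ and a maximal cell $\sigma_0\supseteq\tau$. We complete the edge vectors of the $\check\Delta_l$ at $n_l(\sigma_0)$ and the $\nu_i$ to a basis of $Q^*_\tau$. Let $y_1,\dots,y_d\in\Lambda_{\sigma_0}$ lift the dual basis. For $G\subseteq\{1,\dots,d\}$ we set $y_G=\bw_{g\in G}\,y_g$ and
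\begin{align*}
R(G)&=\{l\mid\text{some $y_g$ with $g\in G$ is dual to an edge vector of }\check\Delta_l\},\\
A(G)&=\{i\mid\text{some $y_g$ with $g\in G$ is dual to }\nu_i\}.
\end{align*}
For $R\subseteq\{1,\dots,r\}$, let $Z_R\subset O_\tau$ be the zero locus of $\prod_{l\in R}f_l$.

\subsection{Splitting the nearby cycles}

\begin{lemma}\label{contraction}
Let $\Gm$ act on $\Af^k$ with positive weights, and on $C$ in one of the two ways of Definition~\ref{homogeneous}. Let $\shK$ be an equivariant constructible complex on $\Af^k\times(C\setminus0)$, and let $\pi$ be the second projection. Then the natural maps
\[
\psi R\pi_*\shK\longrightarrow R\Gamma(\Af^k,\psi\shK)\longrightarrow(\psi\shK)_0
\]
are isomorphisms.
\end{lemma}

\begin{proof}
Let $\DD$ be a small disc $|t|<\delta$ if the action on $C$ is trivial, and $\DD=C$ otherwise. Pull $\shK$ back to the product of $\Af^k$ with the universal cover of $\DD\setminus0$, and let $\tilde\shK$ be the direct image of the result on $\Af^k\times\DD$. Its global sections give the left term, and its restriction to $t=0$ is $\psi\shK$.

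The complex $\tilde\shK$ is locally constant along the orbits of $\RR_{>0}$. Each orbit meets $\{\|u\|<\epsilon,\ |t|<\delta\}$ in a non-empty connected set, so restriction to this subset is an isomorphism on cohomology \cite[Cor.~3.7.3]{KS}. In the limit, the composition of our two maps is an isomorphism. The same argument on $t=0$ applies to the second map.
\end{proof}

A \emph{lift} of $m\in\Lambda_{\sigma_0}$ at $x\in O_\tau$ is a germ of a meromorphic function on $\X$ which is invertible off $X_0\cup\shD$ and restricts to $z^m$ on $X_{\sigma_0}$. The quotient of two lifts has a toric divisor in the local model, so it is a unit times a monomial. That monomial is a unit on $X_{\sigma_0}$ at the origin, hence trivial. Thus two lifts differ by a unit which equals $1$ on $X_{\sigma_0}$.

Suppose lifts $g_a$ exist locally along an open set $O\subseteq O_\tau$. With principal logarithms and a partition of unity $\chi_b$, the functions $g_a\exp(\sum_b\chi_b\log(g_b/g_a))$ glue. They give a continuous map to $\CC^\times$ from a neighbourhood of $O$ with $X_0\cup\shD$ removed, unique up to homotopy. We denote the pullback of the generator of $H^1(\CC^\times)$ by $[m]$. This class is additive in $m$. For $m\in\Lambda_\tau$ the lifts are units, and $[m]$ comes from the usual class of $z^m$ in $H^1(O_\tau)$.

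\begin{proposition}\label{split}
If $A(G)\in\shA$, the product of the $[y_g]$, $g\in G$, defines a class $[y_G]\in H^{|G|}(O_\tau\setminus Z_{R(G)},\Psi_\shA)$. These classes induce an isomorphism in the derived category of sheaves
\[
\bigoplus_{A(G)\in\shA}\QQ_{O_\tau\setminus Z_{R(G)}}[-|G|]\ \xrightarrow{\ \sim\ }\ \Psi_\shA|_{O_\tau},
\]
compatible with enlarging $\shA$. The stalks of $\mathcal H^a\Psi_\shA$ have Hodge type $(a,a)$.
\end{proposition}

\begin{proof}
Consider the local model at $x\in O_\tau$. Inverting $t$ removes the conditions on $h_0$ from $\Pi_x$. The remaining inequalities are $\nu_i\ge0$, and $h_l-n\ge0$ for $l\in L$ and $n$ a vertex of $\check\Delta_l$. By Definition~\ref{standard}~(3), these linear forms are part of a basis. So the locus $t\ne0$ in the model is a product
\[
\Af^e\times\Af^{I(\tau)}\times T\times\Gm .
\]
Here $T$ is a torus, $t$ is the last coordinate and $\shD$ is the union of the coordinate hyperplanes of the second factor. The monomials \eqref{lift} for $\sigma=\sigma_0$ and $m=y_g$ with $R(\{g\})\cap L=\emptyset$ are killed by all the forms $h_l-n$. They serve as coordinates on $\Af^{I(\tau)}\times T$.

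In particular, $y_g$ has lifts along $O_\tau\setminus Z_{R(\{g\})}$, and these are invertible off $X_0$ and the $\shD_i$ with $i\in A(\{g\})$. This defines $[y_G]$ with coefficients in $\psi K_{A(G)}$, hence in $\Psi_\shA$. By adjunction we get the asserted morphism.

We check that it is an isomorphism at $x$. The model embeds into an affine space, equivariantly for a one-parameter subgroup with positive weights. By Lemma~\ref{contraction}, the stalk of $\Psi_\shA$ is the cohomology of $K_\shA$ on the fibre $\Af^e\times\Af^{I(\tau)}\times T$. The classes $[y_G]$ with $A(G)\in\shA$ and $R(G)\cap L=\emptyset$ are linearly independent in it, because they are so on the complement of $\shD$. Their number is
\[
\#\{A\in\shA\mid A\subseteq I(\tau)\}\cdot2^{\dim T}.
\]
The description of $K_\shA$ as an iterated extension bounds the total dimension of the stalk by the same number. So they form a basis.

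Finally, the germ of $[y_G]$ is the image of the top class of $\Gm^{G}$ under an algebraic pullback followed by specialization. It therefore has type $(|G|,|G|)$.
\end{proof}

\subsection{Splitting the affine sheaves}
The faces $\omega\subseteq\tau$ correspond to the cones of $\check\Sigma_\tau$. We view $\shF^p_{\shA,\shS}(\cdot,\tau)$ as a sheaf on $|\check\Sigma_\tau|$ which is constant on the relative interiors of the cones. The terms of $\SC^\bullet$ with second index $\tau$ form the cellular complex computing its cohomology with compact supports. All maximal cones are oriented by the orientation of $\tau$.

Let $T_l(\omega)\subseteq\Lambda_\tau$ be spanned by the differences of the $m_l(v)$ for $v\in\omega$, and put $T_l=T_l(\tau)$. By Definition~\ref{standard}~(3) we can write
\begin{equation}\label{product}
\Lambda_\tau=T_1\oplus\dots\oplus T_r\oplus\ZZ^{J(\tau)}\oplus T',
\end{equation}
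where the $\xi_j$ are the basis of $\ZZ^{J(\tau)}$. Then $|\check\Sigma_\tau|$ is the product of $\RR_{\ge0}^{J(\tau)}$ with the real duals of the other summands. Consequently, $T_l(\omega)$ is the tangent lattice of the face of $\Delta_l$ selected by the normal cone of $\omega$. Moreover, every choice of one vertex from each of these faces has the form $(m_l(v))_l$ with $v\in\omega$. Similarly, every choice of one vertex from each $\check\Delta_l$ has the form $(n_l(\sigma))_l$.

We define graded sheaves $\shG_{R,S}$ on $|\check\Sigma_\tau|$ by
\[
\shG_{R,S}(\omega)=\big\{\beta\in\bw^\bullet\Lambda_\tau\ \big|\ T_l(\omega)\wedge\beta=0\text{ for }l\in R,\quad\xi_j\wedge\beta=0\text{ for }j\in J(\omega)\setminus S\big\}.
\]

\begin{lemma}\label{affsplit}
Inside $\bw^\bullet\Lambda_{\sigma_0}$, we have
\[
\shF^\bullet_{\shA,\shS}(\cdot,\tau)=\bigoplus_{A(G)\in\shA}\Big(\sum_{S\in\shS}\shG_{R(G),S}\Big)\wedge y_G .
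\]
\end{lemma}

\begin{proof}
By the preceding remarks, the monodromy group of $(\omega,\tau)$ is generated by the transvections $m\mapsto m+\langle c,\bar m\rangle a$. Here $c$ is an edge vector of some $\check\Delta_l$ at $n_l(\sigma_0)$, and $a\in T_l(\omega)$. Such a transvection sends $\alpha$ to $\alpha+a\wedge\iota(c)\alpha$.

Write $\alpha=\sum_G\beta_G\wedge y_G$ with $\beta_G\in\bw^\bullet\Lambda_\tau$. Then $\alpha$ is invariant if and only if $T_l(\omega)\wedge\beta_G=0$ whenever $l\in R(G)$. Next, $\iota(\nu_i)\alpha=0$ if and only if $\beta_G=0$ whenever $i\in A(G)$. Finally, $\xi_j\wedge\alpha=0$ if and only if $\xi_j\wedge\beta_G=0$ for all $G$. Summing over $A$ and $S$ gives the assertion.
\end{proof}

\subsection{Three building blocks}
The summands in Proposition~\ref{split} and Lemma~\ref{affsplit} are exterior products with respect to \eqref{product}. We now compare the factors.

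Let $T$ be an oriented lattice of rank $b$ and $O=\Spec\CC[T]$. A \emph{chamber} is the preimage under $\Log:O\to T^*\otimes\RR$ of a non-empty convex open set. The generator of the compactly supported cohomology of that set pulls back to a compactly supported class $\theta$ of degree $b$ on the chamber. Inclusions of chambers preserve $\theta$.

Each of the following \emph{blocks} consists of an open set $V\subseteq O$, groups $H^k$, a fan in $T^*\otimes\RR$ with support $N$, a graded subsheaf $\shG$ of the constant sheaf $\bw^\bullet T$ on $N$, and one chamber in $V$ for each maximal cone.
\begin{enumerate}
\item[(i)] $V=O$ and $H^k=H^k_c(V)$. There is one cone $N=T^*\otimes\RR$, the sheaf is $\bw^\bullet T$ and the chamber is $O$.
\item[(ii)] $V=\{f\ne0\}$ and $H^k=H^k_c(V)$, where the Newton polytope of $f$ is a standard $b$-simplex with vertices $m_0,\dots,m_b$. The fan is the normal fan. On the cone of a face $F$ with tangent lattice $T_F$, the stalk of $\shG$ is $\{\beta\mid T_F\wedge\beta=0\}$. The $k$th chamber is the set where the $k$th term of $f$ exceeds the sum of the absolute values of the others.
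\item[(iii)] $T=\ZZ^b$ with basis $\xi_j$ and coordinates $u_j$. The set $V\subset O$ is the complement either of $\bigcup_j\{u_j=1\}$ or of $\{\sum c_ju_j=1\}$, with all $c_j\neq0$. We put $H^k=H^k(\Af^b,\QQ_V)$ and $N=\RR_{\ge0}^b$. The stalk of $\shG$ at $x$ is $\{\beta\mid\xi_j\wedge\beta=0\text{ whenever }x_j=0\}$. The chamber is the set where all $|u_j|$ are small.
\end{enumerate}
Let $\Theta^p$ be the sum of one copy of $\bw^pT$ for each maximal cone. Extension by zero gives two maps
\[
H^b_c(N,\shG^p)\longleftarrow\Theta^p\longrightarrow H^{b+p}.
\]
The left one comes from the open maximal cones. The right one sends $\beta$ to $\theta\cup[\beta]$ on the chamber.

\begin{lemma}\label{blocks}
For each block, and for each product of blocks, the two maps are surjective and have the same kernel. Moreover, $H^q_c(N,\shG^p)=0$ for $q\ne b$, $H^k=0$ for $k<b$, and $H^{b+p}$ has type $(p,p)$.
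\end{lemma}

\begin{proof}
By the K\"unneth formula it suffices to treat a single block. For (i), both maps are isomorphisms.

In (iii), $\shG$ is the exterior product of the sheaves $\QQ_{(0,\infty)}\oplus\QQ_{[0,\infty)}\xi_j$. The second summand has no cohomology with compact supports. So the only non-zero group is $H^b_c(N,\shG^0)=\QQ$. On the other side, $H^\bullet$ is the cohomology of $\Af^b$ relative to the hyperplanes spanned by the facets of a real cube or, after rescaling, of a real simplex. It is $\QQ(0)$ in degree $b$, dual to that cube or simplex, on which $\theta$ evaluates to $\pm1$.

In (ii), $V$ is the complement of $b+2$ hyperplanes in general position in $\PP^b$. The space $E=H^1(V)$ has a basis $e_0,\dots,e_b$, where $e_k$ is the class of $f/z^{m_k}$. By \cite{OS}, $H^a(V)$ is $\bw^aE$ for $a\le b$, of type $(a,a)$, and is zero for $a>b$. We identify a face $F$ with its set of vertices and let $E_F$ be the quotient of $E$ by the $e_k$ with $k\in F$. The class of $z^{m_k-m_l}$ is $e_l-e_k$, so $E_F=(T/T_F)\otimes\QQ$. For $a\le b$, consider the complex
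\[
0\to H^a(V)\to\bigoplus_{|F|=1}\bw^aE_F\to\bigoplus_{|F|=2}\bw^aE_F\to\cdots
\]
with the simplicial signs. It decomposes according to the monomials in the $e_k$. A monomial contributes the augmented cochain complex of the simplex on the indices which it does not involve. There is such an index because $a\le b$, so the complex is exact.

On the $k$th chamber, $f/z^{m_k}$ has a logarithm. Hence the first map is the restriction to the chambers. Now take $a=b-p$ and dualize. By Poincar\'e duality, the first map becomes $\Theta^p\to H^{b+p}_c(V)$. The wedge product identifies the dual of $\bw^{b-p}(T/T_F)$ with the stalk of $\shG^p$ on the cone of $F$. So the rest becomes the cellular complex computing $H^\bullet_c(N,\shG^p)$. All assertions follow from exactness.
\end{proof}

\subsection{Generation from the vertices}
For each vertex $v$, we choose a small neighbourhood $N_v$ of the point $X_v$ in $X_0$. Using Definition~\ref{degeneration}~(4), we define it by $|z^m|<\epsilon$ for a set of monoid generators $m$. For $\tau\ni v$, the set $N_v\cap O_\tau$ is then a chamber, with class $\theta_{v,\tau}$. These classes are pulled back from the quotient of $N_v$ by the compact tori. The moment maps identify this quotient with a neighbourhood of $v$ in $B$. So the connecting homomorphism from $\tau$ to a cell $\tau'$ of one dimension more sends
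\begin{equation}\label{theta}
\theta_{v,\tau}\longmapsto[\tau':\tau]\,\theta_{v,\tau'}.
\end{equation}

Write $\Psi=\psi K_I$. The monomials of the local model at $X_v$ give classes $[\alpha]\in H^p(N_v,\Psi)$ for $\alpha\in\bw^p\Lambda^v$, since the class of $t$ vanishes on nearby cycles. A unit near $X_v$ has a logarithm. So on $N_v\cap O_\tau$ these classes agree with those of \S2.1 under $\Lambda^v=\Lambda_{\sigma_0}$, for any choice of $\sigma_0$.

For $S\subseteq J(\tau)$, we set
\[
O_{\tau,S}=\{x\in O_\tau\mid u_j(x)=1\Leftrightarrow j\in S\},\qquad\dim O_{\tau,S}=\dim\tau-|S|.
\]
Its affine counterpart is the sheaf $\operatorname{gr}_S\shF^p_\shA$, defined as the quotient of $\sum_{A\in\shA}\shF^p_{A,S}$ by the sum of the corresponding sheaves for all $S'\subsetneq S$. We put
\begin{align*}
E^p_\shA(\tau,S)&=H^{\dim\tau-|S|+p}(O_{\tau,S}\,|\,\Psi_\shA),\\
\tilde E^p_\shA(\tau,S)&=H_c^{\dim\tau-|S|}\big(|\check\Sigma_\tau|,\operatorname{gr}_S\shF^p_\shA(\cdot,\tau)\big).
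\end{align*}
We omit the index $\shA$ if $\shA$ consists of all subsets of $I$. There are two maps
\[
\tilde E^p(\tau,\emptyset)\xleftarrow{\ \tilde\kappa\ }\bigoplus_{v\in\tau}\bw^p\Lambda^v\xrightarrow{\ \kappa\ }E^p(\tau,\emptyset).
\]
The map $\tilde\kappa$ is the projection from the top term of the cellular complex. The map $\kappa$ sends $\alpha\in\bw^p\Lambda^v$ to the extension by zero of $\theta_{v,\tau}\cup[\alpha]$. Neither depends on $\sigma_0$ or on the $y_g$.

\begin{proposition}\label{stratum}
\begin{itemize}
\item[a)] The maps $\kappa$ and $\tilde\kappa$ are surjective and have the same kernel.
\item[b)] The groups $E^p_\shA(\tau,\emptyset)$ and $\tilde E^p_\shA(\tau,\emptyset)$ inject into $E^p(\tau,\emptyset)$ and $\tilde E^p(\tau,\emptyset)$. They correspond under the isomorphism given by a).
\item[c)] For $j\in S$, the connecting homomorphisms
\[
E^p_\shA(\tau,S)\to E^p_\shA(\tau,S\setminus j),\qquad\tilde E^p_\shA(\tau,S)\to\tilde E^p_\shA(\tau,S\setminus j)
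\]
are isomorphisms.
\item[d)] The group $E^p_\shA(\tau,S)$ has type $(p,p)$ and vanishes for $p<0$. The sheaf $\operatorname{gr}_S\shF^p_\shA(\cdot,\tau)$ has compactly supported cohomology only in degree $\dim\tau-|S|$.
\end{itemize}
The assertions for $S=\emptyset$ also hold with $O_\tau\setminus\{w=1\}$ in place of $O_{\tau,\emptyset}$.
\end{proposition}

\begin{proof}
The map $u:X_\tau\to\Af^{J(\tau)}$ is proper. So for $O\subseteq O_\tau$ we have
\[
H^k(O\,|\,\QQ)=H^k(\Af^{J(\tau)},Ru_!\QQ_O).
\]
It follows from \eqref{product} that, for each $R$, the groups $H^k(O_{\tau,\emptyset}\setminus Z_R\,|\,\QQ)$ and the sheaf $\shG_{R,\emptyset}$ belong to a product of blocks. It has type (ii) on $T_l$ for $l\in R$, type (iii) on $\ZZ^{J(\tau)}$ and type (i) on the other summands. The same holds for $O_\tau\setminus\{w=1\}$, with the second version of (iii).

The normal cone of a vertex $v\in\tau$ lies in one maximal cone of the product fan, namely the one given by $(m_l(v))_{l\in R}$. For small $\epsilon$, the set $N_v\cap O_\tau$ lies in the corresponding chamber. Every maximal cone occurs for some $v$. So the conclusion of Lemma~\ref{blocks} remains true when $\Theta^p$ is replaced by $\bigoplus_{v\in\tau}\bw^p\Lambda_\tau$.

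Now write $\bw^\bullet\Lambda^v=\bigoplus_G\bw^\bullet\Lambda_\tau\wedge y_G$. By Proposition~\ref{split} and Lemma~\ref{affsplit}, $\kappa$ and $\tilde\kappa$ are the direct sums over all $G$ of the maps just considered, with $R=R(G)$ and with $p$ shifted by $|G|$. This proves a). On both sides, the group with index $\shA$ is the sum over those $G$ with $A(G)\in\shA$, which proves b).

For c), we split $\Psi_\shA$ on $O_{\tau,S}\cup O_{\tau,S\setminus j}$. The cohomology of each summand has the K\"unneth factor $H^\bullet(\Af^1,\QQ_{\Gm})=0$. Likewise, by Lemma~\ref{affsplit}, the extension of $\operatorname{gr}_S$ by $\operatorname{gr}_{S\setminus j}$ is a sum of exterior products whose $j$th factor is a constant sheaf on $[0,\infty)$. So it has no cohomology with compact supports. Thus the connecting homomorphisms are isomorphisms in all degrees.

It now suffices to prove d) for $S=\emptyset$. The vanishing statements come from Lemma~\ref{blocks}. To find the Hodge type, let $O^\circ=O_{\tau,\emptyset}\setminus Z_{\{1,\dots,r\}}$. It contains all the sets $N_v\cap O_\tau$. Hence the morphism of mixed Hodge structures
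\[
H^{\dim\tau+p}(O^\circ\,|\,\Psi_\shA)\to E^p_\shA(\tau,\emptyset)
\]
is surjective. On $O^\circ$, each $\mathcal H^a\Psi_\shA$ is a constant sheaf with stalks of type $(a,a)$. So $\Psi_\shA|_{O^\circ}$ is, as a complex of Hodge modules, an iterated extension of sums of copies of $\QQ(-a)[-a]$. By Lemma~\ref{blocks}, $H^{\dim\tau+p-a}(O^\circ\,|\,\QQ)(-a)$ has type $(p,p)$ for each $a$. This proves d).
\end{proof}

\section{Combining the strata}\label{combine}

Both the limit and the affine Hodge groups will be computed by complexes of the following shape.

\begin{lemma}\label{cube}
Let $E=\bigoplus_{\tau,\,S\subseteq J(\tau)}E(\tau,S)$ be a complex with differential $d'+\sum_jd_j$. Assume that $d'$ maps $E(\tau,S)$ to the sum of the $E(\tau',S)$ for which $\tau$ is a facet of $\tau'$. Assume that $d_j$ maps $E(\tau,S)$ isomorphically to $E(\tau,S\setminus j)$ if $j\in S$, and to zero otherwise. Let $\tilde E$ be a second such complex.

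Then any family of isomorphisms $E(\tau,\emptyset)\cong\tilde E(\tau,\emptyset)$ commuting with $d'$ extends uniquely to an isomorphism of complexes which respects the summands.
\end{lemma}

\begin{proof}
The components of the equation $(d'+\sum d_j)^2=0$ say that $d'$ and the $d_j$ anticommute. For $S=\{j_1<\dots<j_s\}$, identify $E(\tau,S)$ with $E(\tau,\emptyset)$ by $d_{j_1}\cdots d_{j_s}$. Then $d'$ on $E(\tau,S)$ becomes $(-1)^s$ times $d'$ on $E(\tau,\emptyset)$, and $d_{j_k}$ becomes $(-1)^{k-1}$ times the identity. The same holds for $\tilde E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\underline{Step 1:} The limit side. The closure of $O_{\tau,S}$ lies in the union of the $O_{\omega,S'}$ with $\omega\subseteq\tau$ and $S'\supseteq S$. The set $V_\shS$ is the union of the strata with $S\in\shS$. Filtering by the dimension of the strata gives a spectral sequence of mixed Hodge structures
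\[
E_1^{q,p}=\bigoplus_{\substack{S\in\shS,\ S\subseteq J(\tau)\\ \dim\tau-|S|=q}}E^p_\shA(\tau,S)\ \Longrightarrow\ H^{p+q}_\lm(\X;\shA,\shS).
\]
By Proposition~\ref{stratum},~d), the term $E_1^{q,p}$ has type $(p,p)$. So the spectral sequence degenerates at $E_2$, its limit is Hodge-Tate, and
\[
\Gr^M_{2p}H^{p+q}_\lm(\X;\shA,\shS)=H^q(E_1^{\bullet,p}).
\]

\underline{Step 2:} The affine side. We filter $\SC^\bullet(\shF^p_{\shA,\shS})$. The $q$th step consists, at $(\omega,\tau)$, of the sum of the $\shF^p_{A,S}(\omega,\tau)$ with $A\in\shA$, $S\in\shS$ and $\dim\tau-|S|\ge q$. This is a subcomplex. The conditions for different $j$ concern different tensor factors in Lemma~\ref{affsplit}. Hence the $q$th graded piece is the sum of the cellular complexes of the $\operatorname{gr}_S\shF^p_\shA(\cdot,\tau)$, over the same index set as in Step~1.

By Proposition~\ref{stratum},~d), this graded piece has cohomology only in degree $q$. Therefore
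\[
H^{p,q}_\aff(B;\shA,\shS)=H^q(\tilde E_1^{\bullet,p}),\qquad\tilde E_1^{q,p}=\bigoplus\tilde E^p_\shA(\tau,S).
\]

\underline{Step 3:} Comparison. First let $\shA$ and $\shS$ consist of all subsets. In both complexes, the component of the differential from $(\tau,S)$ to $(\tau',S')$ vanishes unless $\tau\subseteq\tau'$ and $S\supseteq S'$. By Proposition~\ref{stratum},~c), both complexes therefore have the shape required in Lemma~\ref{cube}.

Equip $\bigoplus_\tau\bigoplus_{v\in\tau}\bw^p\Lambda^v$ with the differential given by the incidence numbers $[\tau':\tau]$. Then $\tilde\kappa$ is a map of complexes by the definition of $\SC^\bullet$. So is $\kappa$, by \eqref{theta}: the class $[\alpha]$ is defined on all of $N_v$, and thus the cup product with it commutes with connecting homomorphisms. By Proposition~\ref{stratum},~a), we obtain isomorphisms $E^p(\tau,\emptyset)\cong\tilde E^p(\tau,\emptyset)$ commuting with the differentials. Lemma~\ref{cube} extends them to an isomorphism $E_1^{\bullet,p}\cong\tilde E_1^{\bullet,p}$.

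For a general boundary condition, the two complexes are subcomplexes of these. They correspond to each other by Proposition~\ref{stratum},~b) and~c). This proves a), including the compatibility.

For b), we stratify $\{w\ne1\}$ by the sets $O_\tau\setminus\{w=1\}$. We then repeat the three steps with $\shA=\{\emptyset\}$ and with $S=\emptyset$ throughout.
\end{proof}

\section{Mirror symmetry of the general fibres}

\subsection{The perverse filtration}
For $a\ge0$, let $\shS_a$ be the family of subsets of $J$ with at most $a$ elements. Let $\Gamma^a\subseteq\Af^J$ be the closed set where at least $a$ coordinates equal $1$. Then $V_{\shS_a}$ is the complement of $u^{-1}(\Gamma^{a+1})$. The next lemma is a variant of the flag description in \cite{dCM}, see also \cite{Lee}.

\begin{lemma}\label{flag}
Let $\shL$ be a bounded complex on $\Af^J$ which is constructible with respect to the torus orbits. For $a\ge-1$, the image of $H^k(\Af^J,\ptau_{\le k+a}\shL)$ in $H^k(\Af^J,\shL)$ is the kernel of the restriction to $\Gamma^{a+1}$.
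\end{lemma}

\begin{proof}
Let $\shK$ be a perverse sheaf which is constructible with respect to the orbits. Put $\Gamma_S=\{u\mid u_j=1\Leftrightarrow j\in S\}$. We claim that $H^l(\Af^J,\shK_{\Gamma_S})=0$ for $l\ne-|S|$.

The closure of $\Gamma_S$ is transverse to the orbits, so the restriction of $\shK[-|S|]$ to it is perverse. This reduces the claim to $S=\emptyset$. The inclusion of $\Gamma_\emptyset$ is affine, so $\shK_{\Gamma_\emptyset}$ is perverse, and Artin vanishing \cite[\S4.1]{BBD} gives the claim for $l>0$. Now compactify to $(\PP^1)^J$. Near $u_j=1$, the sheaf $\shK$ is constant in the $j$th variable. So extension by zero across these hyperplanes commutes with the direct image to infinity. Our group therefore equals
\[
H^l_c\big((\PP^1\setminus1)^J,\ Rg_*(\shK|_{\Gamma_\emptyset})\big),
\]
where $g$ is the inclusion of $\Gamma_\emptyset$. This is the compactly supported cohomology of a perverse sheaf on an affine variety, and it vanishes for $l<0$. The claim follows.

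By the claim, $H^l(\Gamma^{a+1},\shK)=0$ for $l\ge-a$ and $H^l(\Af^J,\Gamma^{a+1};\shK)=0$ for $l<-a$. We apply this to the perverse cohomology sheaves of $\shL$ and get
\[
H^k(\Gamma^{a+1},\ptau_{\le k+a}\shL)=0,\qquad H^k(\Af^J,\Gamma^{a+1};\ptau_{>k+a}\shL)=0.
\]
The first equation shows that the image lies in the kernel. The second gives the converse.
\end{proof}

\subsection{Base change}

\begin{proposition}\label{basechange}
Let $\X$ be positively homogeneous with $I=\emptyset$, and let $Y=X_t$. There is an isomorphism of mixed Hodge structures $H^k(Y)\cong H^k(X_0,\psi\QQ)$. For $a\ge0$, it takes $P_{k+a}$ to the image of $H^k_\lm(\X;\{\emptyset\},\shS_a)$. Moreover, $P_{k-1}H^k(Y)=0$.
\end{proposition}

\begin{proof}
Let $\shK=R(u,\pi)_*\QQ$ on $\Af^J\times\Gm$. By properness, $\psi\shK=Ru_*\psi\QQ$. By Proposition~\ref{split} and \eqref{product}, this complex is constructible with respect to the torus orbits.

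After extracting a root of $t$, the $\Gm$-action trivializes the family of maps $X_t\to\Af^J$. So the limit mixed Hodge structure of $H^k(X_t)$, with its filtration $P$, is isomorphic to $H^k(Y)$. Lemma~\ref{contraction} identifies this limit with $H^k(\Af^J,\psi\shK)$, through a morphism of mixed Hodge structures.

The lemma also applies to the perverse truncations of $\shK$, which are equivariant. Both $\psi[-1]$ and the restriction of equivariant complexes to a non-zero fibre, shifted by $-1$, are exact for the perverse t-structure. So $P_l$ corresponds to the image of $H^k(\Af^J,\ptau_{\le l}\psi\shK)$. We conclude by Lemma~\ref{flag}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{KKP}, b)]
For $J=\emptyset$ this is proper base change, so assume $J\ne\emptyset$. Let $\shK=R(u,\pi)_*\QQ$ on $\Af^J\times(C\setminus0)$, and let $H\subset\Af^J$ be the hyperplane $w=1$. Choose a $\Gm$-invariant algebraic Whitney stratification of $\Af^J\times C$ adapted to $\shK$ and to $\{t=0\}$. It satisfies Thom's condition for $t$ \cite{BMM}.

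The Euler field is tangent to the strata in $\{t=0\}$ and transverse to $H$. So $\psi$ commutes with restriction to $H\times C$. By Lemma~\ref{contraction} and the long exact sequence of a pair, it remains to show that
\begin{equation}\label{hyperplane}
\psi R\pi_*(\shK|_{H\times C})\longrightarrow R\Gamma(H,\psi\shK)
\end{equation}
is an isomorphism.

Put $\rho=\|u\|$. By Bertini's theorem, the general hyperplane $w=0$ is transverse to the strata in $(\Af^J\setminus0)\times0$. The Euler field is tangent to this hyperplane and increases $\rho$. Hence $(w,\rho)$ is a submersion on these strata along the compact set $\{w=0,\ \rho=1\}$. By Thom's condition, there are $\eta,\delta>0$ such that $(w,\rho)$ is a submersion on the fibres of $t$ in all strata, at all points with $\rho=1$, $|w|<\eta$ and $|t|<\delta$.

Take $\rho_0>\max(1,1/\eta)$. The action moves any point with $w=1$, $\rho\ge\rho_0$ and $|t|<\delta$ into this set, and it only rescales $w$, $\rho$ and $t$. So on the part $\rho\ge\rho_0$ of $H\times\{0<|t|<\delta\}$, the map $(\rho,t)$ is a proper stratified submersion. The same holds for $\rho$ on the corresponding part of $H\times0$.

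By Thom's isotopy lemma, neither side of \eqref{hyperplane} changes if $H$ is replaced by $H\cap\{\rho<\rho_1\}$ with $\rho_1>\rho_0$. In the limit $\rho_1\to\rho_0$, both sides become the cohomology of $\psi\shK$ on the compact set $H\cap\{\rho\le\rho_0\}$. So \eqref{hyperplane} is an isomorphism. The last assertion follows because passing to the limit preserves the dimensions of the $\Gr_F^p$.
\end{proof}

\subsection{Proof of the mirror theorems}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{duality} and Theorem~\ref{KKP}, a)]
The orientation of $B$ gives compatible volume forms on all $\Lambda^v$ and $\Lambda_\sigma$. Contraction with them identifies $\bw^p$ of each lattice with $\bw^{n-p}$ of its dual. Up to sign, this turns $\iota(\nu_i)$ into $\nu_i\wedge$ and $\xi_j\wedge$ into $\iota(\xi_j)$. Denoting the sheaves of $\check B$ by $\check\shF$, we obtain
\[
\shF^p_{A,S}(\omega,\tau)\cong\check\shF^{n-p}_{S,A}(\check\tau,\check\omega),
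\]
compatibly with restrictions and inclusions.

The tangent lattice of $\check\tau$ is $Q_\tau^*$, which we orient using the orientations of $B$ and $\tau$. Then $[\check\omega:\check\tau]$ and $[\tau:\omega]$ agree up to a sign that depends only on the dimensions. So the two complexes $\SC^\bullet$ are total complexes of the same double complex, and
\[
H^{p,q}_\aff(B;\shA,\shS)\cong H^{n-p,q}_\aff(\check B;\shS,\shA)
\]
naturally in $\shA$ and $\shS$. Both assertions now follow from Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{PW}]
Set $k=p+q$ and $k'=n-p+q$. Let $\shA_a$ be the family of subsets of $I$ with at most $a$ elements. Then $K_{\shA_a}[n+1]$ is the step $W_{n+1+a}$ of the weight filtration of $K_I[n+1]$. Since $\pi$ is proper, $H^k(X_0,\psi K_I)$ is the limit mixed Hodge structure of $H^k(U)$. The image of $H^k_\lm(\X;\shA_a,\{\emptyset\})$ in it is the limit of $W_{k+a}$, and $W_{k-1}=0$.

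On the mirror, $\shA_a$ becomes the family $\shS_a$ of \S4.1. The functor $\Gr^M$ is exact. So Theorem~\ref{duality} and Proposition~\ref{basechange} give an isomorphism
\[
\Gr^M_{2p}H^k(X_0,\psi K_I)\cong\Gr^W_{2(n-p)}H^{k'}(Y)
\]
which takes $W_{k+a}$ to $P_{k'+a}$ for every $a$. Both mixed Hodge structures are Hodge-Tate by Theorem~\ref{main}. On each of their subquotients, the part of weight $2l$ therefore has the same dimension as $\Gr^l_F$. Passing to the limit preserves the dimensions of the $\Gr_F^p\Gr^W_{k+a}$. This proves the displayed identity.

Assume that $U$ is affine. Then $\Gr^P_{k+b}H^k(U)$ vanishes unless $b=n-p-q$. Because $H^{k'}(Y)$ is Hodge-Tate, $\Gr_F^{n-p}\Gr^W_{k'+b}H^{k'}(Y)$ vanishes unless $k'+b=2(n-p)$, which again means $b=n-p-q$. So both sides in Theorem~\ref{intro},~a) are zero for all other $b$. For this $b$, the identity is the one just proved.
\end{proof}

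\begin{proof}[Proof of Corollary~\ref{components}]
Write $X=X_t$ and $D=D_t$, and let $Y_c$ be a fibre of $w$ near infinity. Theorem~\ref{duality}, together with the base change results of \S4.2, matches the weight graded pieces of the limits of the two maps
\[
H^\bullet(X)\to H^\bullet(U)\qquad\text{and}\qquad H^\bullet(Y,Y_c)\to H^\bullet(Y).
\]
The third terms of their long exact sequences are $H^{\bullet-1}(D)(-1)$ and $H^\bullet(Y_c)$. Comparing dimensions gives
\[
\dim H^k(Y_c)=\sum_{n-p+q=k}h^{p-1,q}(D),\qquad\dim H^k(Y,Y_c)=\sum_{n-p+q=k}h^{p,q}(X).
\]
The divisor $D$ is connected with trivial canonical bundle. By Kodaira vanishing, $H^i(X,\mathcal O_X)=0$ for $i>0$ and $H^i(D,\mathcal O_D)=0$ for $0<i<n-1$. Since $n\ge3$, we find
\[
H^0(Y_c)=\QQ,\qquad H^1(Y_c)=0,\qquad\dim H^2(Y,Y_c)=h^{n-1,1}(X).
\]

Let $g$ be the inclusion of the set of regular values of $w$, and let $\mathcal R^k$ be the local system of the $k$th cohomology of the fibres. The decomposition theorem \cite{BBD} gives
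\[
Rw_*\QQ\cong\bigoplus_kg_*\mathcal R^k[-k]\oplus\bigoplus_{s,k}T_s^k[-k],
\]
where $T^k_s$ is supported at $s$ and is dual to $T_s^{2n-k}$. The fibres are connected, so taking stalks in degree $2n-2$ yields $\dim T^2_s=\dim T_s^{2n-2}=\rho_s-1$.

The cohomology of $g_*\mathcal R^k$ on $\Af^1$ relative to the point $c$ lies in degree one, and $\mathcal R^1=0$. Hence $H^2(Y,Y_c)=\bigoplus_sT_s^2$, and the formula follows.
\end{proof}

\begin{thebibliography}{IKMZ}

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein, P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[BMM]{BMM} J.~Brian\c{c}on, P.~Maisonobe, M.~Merle, \emph{Localisation de syst\`emes diff\'erentiels, stratifications de Whitney et condition de Thom}, Invent. Math. 117 (1994).

\bibitem[CPS]{CPS} M.~Carl, M.~Pumperla, B.~Siebert, \emph{A tropical view on Landau-Ginzburg models}, Acta Math. Sin. (Engl. Ser.) 40 (2024).

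\bibitem[CP]{CP} I.~Cheltsov, V.~Przyjalkowski, \emph{Katzarkov-Kontsevich-Pantev conjecture for Fano threefolds}, arXiv:1809.09218.

\bibitem[dCM]{dCM} M.~A.~de Cataldo, L.~Migliorini, \emph{The perverse filtration and the Lefschetz hyperplane theorem}, Ann. of Math. 171 (2010).

\bibitem[GHS]{GHS} M.~Gross, P.~Hacking, B.~Siebert, \emph{Theta functions on varieties with effective anti-canonical class}, Mem. Amer. Math. Soc. 278 (2022).

\bibitem[GKR]{GKR} M.~Gross, L.~Katzarkov, H.~Ruddat, \emph{Towards mirror symmetry for varieties of general type}, Adv. Math. 308 (2017), arXiv:1202.4042.

\bibitem[GS1]{GS1} M.~Gross, B.~Siebert, \emph{Mirror symmetry via logarithmic degeneration data I}, J. Differential Geom. 72 (2006).

\bibitem[GS2]{GS2} M.~Gross, B.~Siebert, \emph{Mirror symmetry via logarithmic degeneration data II}, J. Algebraic Geom. 19 (2010).

\bibitem[GS3]{GS3} M.~Gross, B.~Siebert, \emph{From real affine geometry to complex geometry}, Ann. of Math. 174 (2011).

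\bibitem[Ha]{Ha} A.~Harder, \emph{Hodge numbers of Landau-Ginzburg models}, arXiv:1708.01174.

\bibitem[HKP]{HKP} A.~Harder, L.~Katzarkov, V.~Przyjalkowski, \emph{P=W phenomena}, arXiv:1905.08706.

\bibitem[HL]{HL} A.~Harder, S.~Lee, \emph{Irregular Hodge numbers of stacky Clarke mirror pairs}, arXiv:2408.09016.

\bibitem[IKMZ]{IKMZ} I.~Itenberg, L.~Katzarkov, G.~Mikhalkin, I.~Zharkov, \emph{Tropical homology}, Math. Ann. 374 (2019).

\bibitem[KS]{KS} M.~Kashiwara, P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[KKP]{KKP} L.~Katzarkov, M.~Kontsevich, T.~Pantev, \emph{Bogomolov-Tian-Todorov theorems for Landau-Ginzburg models}, J. Differential Geom. 105 (2017).

\bibitem[Lee]{Lee} S.~Lee, \emph{Mirror P=W conjecture and extended Fano/Landau-Ginzburg correspondence}, Adv. Math. 444 (2024).

\bibitem[LP]{LP} V.~Lunts, V.~Przyjalkowski, \emph{Landau-Ginzburg Hodge numbers for mirrors of del Pezzo surfaces}, Adv. Math. 329 (2018).

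\bibitem[OS]{OS} P.~Orlik, L.~Solomon, \emph{Combinatorics and topology of complements of hyperplanes}, Invent. Math. 56 (1980).

\bibitem[PS]{PS} V.~Przyjalkowski, C.~Shramov, \emph{On Hodge numbers of complete intersections and Landau-Ginzburg models}, Int. Math. Res. Not. (2015).

\bibitem[Ru]{Ru} H.~Ruddat, \emph{Log Hodge groups on a toric Calabi-Yau degeneration}, in: Mirror symmetry and tropical geometry, Contemp. Math. 527 (2010).

\bibitem[Sa]{Sa} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990).

\bibitem[Sh]{Sh} Y.~Shamoto, \emph{Hodge-Tate conditions for Landau-Ginzburg models}, arXiv:1709.03244.

\bibitem[Ts]{Ts} H.-M.~Tsoi, \emph{Cohomological properties of toric degenerations of Calabi-Yau pairs}, PhD thesis, Universit\"at Hamburg, 2013.

\end{thebibliography}

\end{document}
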